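\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathscr A}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\Gr}{G_{\mathbf R}}
\newcommand{\Vr}{V_{\mathbf R}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\cat}{/\!/}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{claim}{\sc Claim}

\begin{document}

\title[Polar representations and graded Lie algebras]
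{Polar representations of reductive algebraic groups and graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a polar representation of a connected real or complex
reductive algebraic group has the same closed orbits as a
$\theta$-representation of Vinberg, provided its Weyl group has no
irreducible factor of rank one or two. The representation need not be
orthogonal, stable or irreducible, and the proof uses no classification.
Examples show that the conclusion fails in each of the two excluded ranks.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected complex reductive algebraic group $G$ act linearly on a
finite-dimensional space $V$. Following Dadok and Kac~\cite{DK}, the
representation is \emph{polar} if, for some $v$ with closed orbit, the
subspace $c=\{x\in V:\Lg\cdot x\subset\Lg\cdot v\}$ has the same
dimension as $V\cat G$. Such a \emph{Cartan subspace} meets all closed
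orbits, and $V\cat G=c/W$ for a finite complex reflection group $W$, the
\emph{Weyl group}. A representation of a real reductive group is polar
when its complexification is. The main examples come from reductive Lie
algebras with a grading $\Lh=\bigoplus_{k\in\Z/m}\Lh_k$, over $\R$ or
$\C$. The action on $\Lh_1$ of the connected group $H_0$ generated by
$\exp\ad\Lh_0$ is polar, and is called a \emph{$\theta$-representation}
of \emph{period} $m$~\cite{V}. Period two gives the isotropy
representations of symmetric spaces. Polar representations are often
used as a more flexible setting for results about
$\theta$-representations~\cite{BLLT,GVX,BFM}, and one would like to know
how much larger this class is.

In the presence of an invariant non-degenerate symmetric bilinear form
the answer is known. Dadok~\cite{D} showed by classification that the
orbits of a polar representation of a compact connected Lie group are
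those of the isotropy representation of a Riemannian symmetric space.
Eschenburg and Heintze~\cite{EH} found a conceptual proof for irreducible
representations of cohomogeneity at least three. Geatti and
Gorodski~\cite[Thm.~1]{GG1} deduced from the classification that
\emph{every orthogonal polar representation of a connected real reductive
algebraic group shares its closed orbits with the isotropy representation
of some pseudo-Riemannian symmetric space}. Without such a form, the
results we know of are lists for special classes: simple
groups~\cite{DK}, irreducible representations of semisimple
groups~\cite{L}, and symplectic representations~\cite{GG2}.

Our aim is to remove the orthogonality hypothesis. Call a complex polar
representation \emph{elementary} if it is spanned by its closed orbits
and $W$ acts irreducibly and non-trivially on $c$; its \emph{rank} is
$\dim c$. An elementary representation may have many irreducible
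components. The closed orbits of any polar representation are, up to
translation by fixed vectors, products of closed orbits of elementary
summands, one for each irreducible factor of $W$
(Proposition~\ref{split}). In section~\ref{sec:classif} we prove the
following two theorems.

\begin{thm}\label{real}
Let $\rho$ be a polar representation of a connected real reductive
algebraic group. If its Weyl group has no irreducible factor of rank one
or two, then $\rho$ has the same closed orbits as a real
$\theta$-representation. This remains true if such factors occur but the
corresponding elementary summands are orthogonalizable. In particular it
is true if $\rho$ is orthogonal, and then the period can be taken to be
two.
\end{thm}

\begin{thm}\label{complex}
Let $\tau:G\to GL(V)$ be an elementary polar representation of rank at
least three. Then there are a complex simple Lie algebra
$\Lh=\bigoplus_{k\in\Z/m}\Lh_k$, a homomorphism $\Lg\to\Lh_0$ and a
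$\Lg$-equivariant linear isomorphism $V\to\Lh_1$ under which the closed
$G$-orbits are exactly the closed $H_0$-orbits.
\end{thm}

Thus, in rank at least three, elementary polar representations are
described up to closed orbits by Kac's diagrams of automorphisms of
finite order (see~\cite[Ch.~X]{He}), and their Weyl groups are Vinberg's
little Weyl groups. The bound on the rank is optimal, as we show in
section~\ref{sec:examples}.

\begin{thm}\label{sharp}
For $r=1$ and for $r=2$ there is an elementary polar representation of
rank $r$ whose closed orbits are not those of any
$\theta$-representation. The same holds for its real forms.
\end{thm}

We do not determine all the exceptions. Rank one includes every
representation with a one-dimensional quotient that is spanned by its
closed orbits, and we leave the list in rank two open.

The theorem of~\cite{GG1} is used only for the orthogonalizable summands
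of rank at most two in Theorem~\ref{real}. Everything else is independent
of classifications. The plan of building a bracket from the root spaces
in rank at least three is due to~\cite{EH}. The identities of
section~\ref{sec:structure} are Hermitian counterparts of the Codazzi and
Gauss equations, as used for isoparametric submanifolds in~\cite{HL,GH}.
The new difficulty is that there is no bracket $V\times V\to\Lg$ to look
for: the period and the spaces $\Lh_k$, $k\neq0,1$, are unknown. In
section~\ref{sec:algebra} we therefore attach a copy of the root space to
\emph{every} non-zero multiple of a root. This gives an
infinite-dimensional Lie algebra with an action of $\C^\times$. Its
minimal ideals turn out to be finite-dimensional and simple, and the
stabilizer in $\C^\times$ of one of them provides the grading.

Lie algebras are denoted by gothic letters. A representation is
\emph{orthogonalizable} if it preserves some non-degenerate symmetric
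bilinear form. Two representations have \emph{the same closed orbits} if
a linear isomorphism identifies their sets of closed orbits.

\section{Preliminaries}\label{prelim}

Let $\tau:G\to GL(V)$ be a representation of a connected complex
reductive group. We replace $G$ by its image. A vector is
\emph{semisimple} if its orbit is closed, and \emph{regular} if moreover
that orbit has the largest dimension among closed orbits. For semisimple
$v$, the space $c_v=\{x:\Lg\cdot x\subset\Lg\cdot v\}$ satisfies
$\dim c_v\leq\dim V\cat G$. From now on $\tau$ is polar, so equality
holds for all regular $v$. Fix one, and put
\[ c=c_v,\qquad \Lm=\Lg_v,\qquad P=\Lg\cdot v=\Lg\cdot c. \]
We use the following results of~\cite[\S2]{DK}.
\begin{enumerate}
\item The elements of $c$ are semisimple, every closed orbit meets $c$,
and all Cartan subspaces are conjugate.
\item The group $W=N_G(c)/Z_G(c)$ is a finite reflection group, and
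restriction is an isomorphism $\C[V]^G\to\C[c]^W$.
\item There is a Hermitian inner product on $V$, invariant under a
maximal compact subgroup, such that $\inn Pc=0$. In particular $\Lg$ is
stable under the adjoint $X\mapsto X^*$. We take the product linear in
the first variable.
\item The orthogonal complement $U$ of $c\oplus P$ is an $\Lm$-module
without non-zero fixed vectors.
\end{enumerate}
We also use the criterion of Kempf and Ness~\cite{KN}: if an algebraic
subgroup $G'$ is stable under adjoints and $\inn{\Lg'\cdot x}x=0$, then
$G'x$ is closed.

A real form of $\tau$ is given by compatible conjugations $\sigma$ of $G$
and $\ts$ of $V$. It is the action $\rho$ of the identity component $\Gr$
of $G^\sigma$ on $\Vr=V^{\ts}$. For $w\in\Vr$, the orbit $\Gr w$ is
closed if and only if $Gw$ is closed~\cite{BH,Bi}, and then
\begin{equation}\label{component}
\text{$\Gr w$ is the connected component of $w$ in $Gw\cap\Vr$.}
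\end{equation}
Hence two real representations on $\Vr$ have the same closed orbits
whenever their complexifications on $V$ do.

\begin{lem}\label{real-regular}
The space $\Vr$ contains regular vectors.
\end{lem}

\Pf The regular orbits account for a dense Zariski-open subset of
$V\cat G$, so some $w\in\Vr$ lies over this subset. The closure of
$\Gr w$ contains a closed $\Gr$-orbit~\cite{RS}. Its points are
semisimple and have the same image in $V\cat G$ as $w$. \EPf

\begin{lem}\label{sums}
An outer direct sum of $\theta$-representations is a
$\theta$-representation, whose period can be any common multiple of the
given periods.
\end{lem}

\Pf If $\Lh$ has period $m$ and $m$ divides $n$, then
$\bigoplus_{k\in\Z/n}\Lh_{k\bmod m}$ is a graded Lie algebra of period
$n$ with the same $\theta$-representation. It is reductive, since over
$\C$ it is a sum of $n/m$ copies of $\Lh$. Now take direct sums. \EPf

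\section{Structural theory of polar representations}\label{sec:structure}

\subsection{Roots and co-roots}

The decomposition in the next lemma is that of~\cite[Thm.~2.12]{DK}. We
derive it in the form that we need.

\begin{lem}\label{roots}
There are a finite set $\A\subset c^*$, whose elements satisfy
$\alpha(v)=1$, and an orthogonal decomposition
$P=\bigoplus_{\alpha\in\A}P_\alpha$ into non-zero subspaces, such that
\[ Xx=\alpha(x)Xv\qquad\text{for $x\in c$ and }
X\in\Lg_\alpha:=\{X\in\Lg:Xv\in P_\alpha\}. \]
The formula $J(Xv)=X^*v$ defines a conjugate-linear involution of $P$
which preserves each $P_\alpha$.
\end{lem}

\Pf For $X$, $Y\in\Lg$ and $x$, $y\in c$ we have
$\inn{[Y^*,X]x}y=0$, that is,
\begin{equation}\label{basic}
\inn{Xx}{Yy}=\inn{Y^*x}{X^*y}.
\end{equation}
Taking $x=y=v$ shows that $\Lm^*=\Lm$, and that $J$ is well defined and
anti-unitary. Taking $X\in\Lm$ and $y=v$ shows that $\Lm\cdot c=0$. We
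can thus define $A_x\in\operatorname{End}P$ by $A_x(Xv)=Xx$, and
(\ref{basic}) becomes $\inn{A_xu}{A_yu'}=\inn{A_xJu'}{A_yJu}$. For $y=v$
this says $A_x^*=JA_xJ$. For general $y$ it then says
$A_y^*A_x=A_xA_y^*$. So the $A_x$ are commuting normal operators. Let the
$P_\alpha$ be their joint eigenspaces. These are $J$-stable because
$A_x^*=JA_xJ$. \EPf

\medskip

The elements of $\A$ are the \emph{roots}. Distinct roots are not
proportional. It follows that $\Lg_\alpha$ is the centralizer of
$\ker\alpha$; it is a $*$-stable subalgebra, and $\Lm$ preserves
$P_\alpha$. Also
\begin{equation}\label{tangent}
\Lg/\Lm=\bigoplus_\alpha\Lg_\alpha/\Lm,\qquad
\Lg\cdot x=\bigoplus_{\alpha(x)\neq0}P_\alpha\quad(x\in c).
\end{equation}
The \emph{co-root} $a_\alpha\in c$ is defined by
$\alpha(x)=\inn x{a_\alpha}$. Two distinct roots are \emph{linked} if
$\alpha(a_\beta)\neq0$; this makes $\A$ a graph. We write $w_\alpha$ for
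the orthogonal projection of $w\in V$ to $P_\alpha$.

\subsection{The partial bracket}

\begin{lem}\label{codazzi}
Let $X\in\Lg_\alpha$.
\begin{enumerate}
\item Let $Y\in\Lg_\beta$ with $\beta\neq\alpha$. Then $[X,Y]v$ and $XYv$
lie in the sum of the $P_\gamma$ with $\gamma$ of the form
$a\alpha+b\beta$, and $(XYv)_\gamma=b\,([X,Y]v)_\gamma$. In particular
$(XYv)_\alpha=0$.
\item If $X'\in\Lg_\alpha$, then
$XX'v\in\inn{X'v}{JXv}\,a_\alpha+P_\alpha+U$.
\end{enumerate}
\end{lem}

\Pf (1) The element $[X,Y]$ kills $\ker\alpha\cap\ker\beta$, which gives
the assertion about $[X,Y]v$. If $\alpha(x)=0$ and $\beta(x)=1$, then
$XYv=XYx=[X,Y]x$ and $\gamma(x)=b$.

(2) Applying (1) to $X^*$ shows that $XX'v$ is orthogonal to $P_\beta$
for $\beta\neq\alpha$. For $y\in c$ we have
$\inn{XX'v}y=\inn{X'v}{JXv}\,\overline{\alpha(y)}$. \EPf

\medskip

For $X\in\Lg_\alpha$, $Y\in\Lg_\beta$ and distinct roots $\alpha$,
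$\beta$, $\gamma$, set
\[ T^\gamma(Xv,Yv)=([X,Y]v)_\gamma,\qquad d_X(Yv)=([X,Y]v)_\beta. \]
Since $[\Lm,\Lg_\alpha]\subset\Lg_\alpha$ for every root, this defines
bilinear maps $T^\gamma:P_\alpha\times P_\beta\to P_\gamma$ and an
endomorphism $d_X$ of each $P_\beta$, $\beta\neq\alpha$. With
$T=\sum_{\gamma\neq\alpha,\beta}T^\gamma$ we have
\begin{equation}\label{bracket}
[X,Y]v=T(Xv,Yv)+d_X(Yv)-d_Y(Xv).
\end{equation}
The maps $T^\gamma$ are skew-symmetric and $\Lm$-equivariant, and
$T^\gamma(Ju,Jw)=-JT^\gamma(u,w)$.

For $\alpha\neq\beta$ and $z\in P_\beta$, define
$\Gamma_z\in\operatorname{End}P_\alpha$ by
\[ \Gamma_z(u)=-\sum_{\gamma}\frac ba
\Bigl(T^\alpha(z,T^\gamma(Jz,u))+T^\alpha(Jz,T^\gamma(z,u))\Bigr), \]
where $\gamma=a\alpha+b\beta$ runs over the roots with $ab\neq0$.

\begin{lem}\label{gauss}
\begin{enumerate}
\item $\tr\Gamma_z=\|z\|^2\alpha(a_\beta)\dim P_\alpha$.
\item If $z_1,\ldots,z_n$ is an orthonormal basis of an $\Lm$-stable
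subspace of $P_\beta$, then
$\sum_i\Gamma_{z_i}=n\,\alpha(a_\beta)\,\mathrm{id}$.
\end{enumerate}
\end{lem}

\Pf Write $u=Xv$ and $z=Zv$, and choose $x\in c$ with $\alpha(x)=0$,
$\beta(x)=1$. As $Xx=0$,
\[ XZ^*Zx=[[X,Z^*],Z]x+Z^*[X,Z]x+Z[X,Z^*]x. \]
We compare the components in $P_\alpha$, using Lemma~\ref{codazzi}. On
the left we get $\|z\|^2\alpha(a_\beta)u+(Xw_z)_\alpha$, where $w_z$ is
the $U$-component of $Z^*z$. The first term on the right contributes
nothing, since $\alpha(x)=0$. Modulo $P_\beta$ we have
$[X,Z]x=\sum_\gamma b\,T^\gamma(u,z)$, and $(Z^*P_\beta)_\alpha=0$. Since
$\alpha=-\frac ba\beta+\frac1a\gamma$, we have
$(Z^*u')_\alpha=\frac1aT^\alpha(Jz,u')$ for $u'\in P_\gamma$. The last
term is computed in the same way, and the right side gives $\Gamma_z(u)$.
Therefore
\[ \Gamma_z=\|z\|^2\alpha(a_\beta)\,\mathrm{id}+S(w_z),
\qquad\text{where } S(w)(Xv)=(Xw)_\alpha. \]
The linear map $S:U\to\operatorname{End}P_\alpha$ is well defined and
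$\Lm$-equivariant. So $\tr S$ is an invariant linear form on $U$, and it
vanishes. This proves (1). In (2), the vector $\sum_iw_{z_i}\in U$ is
killed by the skew-Hermitian elements of $\Lm$, hence by $\Lm$, and so it
is zero. \EPf

\begin{cor}\label{nondeg}
If $\alpha$ and $\beta$ are linked, then $T(z,P_\alpha)\neq0$ for every
non-zero $z\in P_\beta$, and
$P_\alpha=\sum_{\gamma\neq\alpha,\beta}T^\alpha(P_\beta,P_\gamma)$.
\end{cor}

\Pf If $T(z,P_\alpha)=0$, then $T(Jz,P_\alpha)=0$ and $\Gamma_z=0$. Now
apply the two parts of Lemma~\ref{gauss}. \EPf

\subsection{Elementary summands}

The following is a version of~\cite[Prop.~2.14]{DK} which does not
require stability.

\begin{prop}\label{split}
There is a $G$-invariant decomposition
\[ V=V^G\oplus V_1\oplus\cdots\oplus V_n\oplus V_\infty \]
with $V_1,\ldots,V_n$ elementary, such that the closed orbits are the
sets $x_0+O_1+\cdots+O_n$, where $x_0\in V^G$ and $O_i$ is a closed orbit
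in $V_i$. The $V_i$ are the submodules generated by the non-trivial
irreducible $W$-submodules of $c$, and they correspond to the connected
components of $\A$. Every $\ker\alpha$ is a reflection hyperplane of $W$.
\end{prop}

\Pf Let $\A_1,\ldots,\A_n$ be the components of $\A$, let $c_i$ be
spanned by the co-roots of $\A_i$, and let $V_i$ be the submodule
generated by $c_i$. By~(\ref{tangent}), $V^G=\bigcap\ker\alpha$, so $c$
is the orthogonal sum of $V^G$ and the $c_i$. Let $G_i$ be the connected
centralizer of $\bigoplus_{j\neq i}c_j$. It is $*$-stable, and
$\Lg_i\supset\Lg_\alpha$ for $\alpha\in\A_i$. For $x\in c_i$, the orbit
$G_ix$ is closed and has the dimension of $Gx$, so $G_ix=Gx$. For
$g\in G_i$ and $y\in c_j$, $j\neq i$, we have
$\inn{gx}y=\inn x{g^*y}=0$. Hence $V^G,V_1,\ldots,V_n$ are mutually
orthogonal. Let $V_\infty$ be any invariant complement of their sum.

For $x=x_0+\cdots+x_n\in c$, the orbit $Gx$ is contained in
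$x_0+Gx_1+\cdots+Gx_n$. Both sets are closed and irreducible, and they
have the same dimension by~(\ref{tangent}), so they coincide. Every
closed orbit of $V_i$ meets $c\cap V_i=c_i$, whence
$\dim V_i\cat G\leq\dim c_i$. It follows that $V_i$ is polar with Cartan
subspace $c_i$.

Let $f\in\C[V]^G$ and $x\in\ker\alpha$. The differential $df_x$ vanishes
on $\Lg_\alpha\cdot V$. This space contains $P_\alpha$ and $U=\Lm\cdot U$,
and therefore $a_\alpha$, by Lemma~\ref{codazzi}(2). So the differential
of $c\to c/W$ kills $a_\alpha$ at every point of $\ker\alpha$. This
forces $W$ to contain a reflection with mirror $\ker\alpha$ and
non-trivial eigenline $\C a_\alpha$. Each $W$-submodule of $c$ then
contains $a_\alpha$ or lies in $\ker\alpha$. Since $\A_i$ is connected,
$c_i$ is irreducible. The $c_i$ are clearly non-trivial and pairwise
inequivalent. \EPf

\begin{lem}\label{third}
Let $\tau$ be elementary and let $F$ be a proper subspace of $c^*$. Every
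root in $F$ is linked to a root outside $F$.
\end{lem}

\Pf Here $\A$ is connected and spans $c^*$. Let $F'\neq0$ be the span of
the roots outside $F$, and suppose that $\alpha$ is a root not in $F'$.
Then $\alpha\in F$. If $\alpha$ were linked to some $\beta\notin F$,
Corollary~\ref{nondeg} would give a root $\gamma=a\alpha+b\beta$ with
$ab\neq0$. Then $\gamma\notin F$, and so $\alpha\in F'$. Thus every root
outside $F'$ is orthogonal to $F'$. By connectedness $F'=c^*$, and the
lemma follows. \EPf

\section{The Lie algebra of an elementary representation}\label{sec:algebra}

In this section $\tau$ is elementary of rank at least three. A
\emph{line} or \emph{plane} is a subspace of $c^*$ of dimension one or
two.

\subsection{Extension of the bracket}

Let $\Lambda=\bigcup_{\alpha\in\A}\C^\times\alpha$. For
$\lambda\in\C^\times\alpha$ let $R_\lambda=\{ue^\lambda:u\in P_\alpha\}$
be a copy of $P_\alpha$, whose elements have \emph{degree} $\lambda$. Put
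$R_\lambda=0$ for $\lambda\notin\Lambda$, and $R=\bigoplus R_\lambda$.
For non-proportional $\lambda$, $\mu\in\Lambda$ define
\[ [ue^\lambda,we^\mu]=\begin{cases}
T^\gamma(u,w)\,e^{\lambda+\mu}&
\text{if $\lambda+\mu\in\C^\times\gamma$, $\gamma\in\A$,}\\
0&\text{if $\lambda+\mu\notin\Lambda$.}\end{cases} \]
For a line or plane $F$, set $R^F=\bigoplus_{\nu\notin F}R_\nu$. An
element $X\in R_\lambda$ with $\lambda\in F$ defines an operator
$X^F=[X,\cdot\,]$ on $R^F$.

\begin{lem}\label{partial}
Let $\lambda\in\C^\times\alpha$.
\begin{enumerate}
\item If $X$, $Y$ are homogeneous and their degrees span a plane $F$,
then $[X,Y]^F=[X^F,Y^F]$.
\item If $\beta$ is linked to $\alpha$, then
$R_\lambda=\sum_{\mu\in\C^\times\beta}[R_\mu,R_{\lambda-\mu}]$.
\item If $F$ is a plane containing $\lambda$, then $X\mapsto X^F$ is
injective on $R_\lambda$.
\item Only finitely many $\nu\in\Lambda\setminus\C\lambda$ satisfy
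$\lambda+\nu\in\Lambda$.
\end{enumerate}
\end{lem}

\Pf Part (1) is the Jacobi identity for linearly independent degrees
$\lambda\in\C\alpha$, $\mu\in\C\beta$, $\nu\in\C\gamma$. We may assume
that $\lambda+\mu+\nu$ is a multiple of a root $\delta$. Take
$X\in\Lg_\alpha$, $Y\in\Lg_\beta$, $Z\in\Lg_\gamma$. A root $\epsilon$ in
the plane of $\beta$, $\gamma$ is coplanar with $\alpha$, $\delta$ only
if it is proportional to $\mu+\nu$. By Lemma~\ref{codazzi}(1),
$([X,[Y,Z]]v)_\delta$ equals $T^\delta(Xv,T^\epsilon(Yv,Zv))$ if there is
such a root, and zero otherwise. So (1) is the $\delta$-component of the
Jacobi identity of $\Lg$.

If three distinct roots are coplanar, each non-zero multiple of one of
them is uniquely a sum of multiples of the other two. This gives (4).
With Corollary~\ref{nondeg} it gives (2), and with Lemma~\ref{third} in
addition it gives (3). \EPf

\medskip

Let $\ZZ$ be the Lie algebra of all degree-preserving endomorphisms $D$
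of $R$ such that $D[X,Y]=[DX,Y]+[X,DY]$ whenever the degrees of $X$, $Y$
are not proportional. It contains $\Lm$, acting on $R_\lambda$ as on
$P_\alpha$. Its center contains $c$, where $x\in c$ acts on $R_\lambda$
by the scalar $\lambda(x)$.

Let $\ell=\C\alpha$. An operator $K$ on $R^\ell$, homogeneous of some
degree in $\ell$, is \emph{admissible} if $K[Y,Z]=[KY,Z]+[Y,KZ]$ whenever
the degrees of $Y$, $Z$ are linearly independent modulo $\ell$. Writing
$K^F$ for the restriction to $R^F$, this means that
\begin{equation}\label{adm}
(KY)^F=[K^F,Y^F]
\end{equation}
for all planes $F\supset\ell$ and all $Y$ of degree in $F\setminus\ell$.
Commutators of admissible operators are admissible. By
Lemma~\ref{partial}(1), $X^\ell$ is admissible if $X$ has degree in
$\ell$.

\begin{lem}\label{extend}
\begin{enumerate}
\item If $K$ is admissible and $K^F=0$ for one plane $F\supset\ell$, then
$K=0$.
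\item An admissible operator of degree zero extends uniquely to an
element of $\ZZ$.
\item Let $X\in R_\lambda$, $X'\in R_{\lambda'}$, where $\lambda$,
$\lambda'\in\ell$ and $\lambda+\lambda'\neq0$. There is a unique
$X''\in R_{\lambda+\lambda'}$ with
$[X^\ell,(X')^\ell]=(X'')^\ell$.
\end{enumerate}
\end{lem}

\Pf Part (1) follows from~(\ref{adm}) and Lemma~\ref{partial}(3). For the
rest, fix a root $\beta$ linked to $\alpha$, and let $E$ be the plane
that they span.

(2) Let $X\in R_\lambda$, $\lambda\in\ell$. By Lemma~\ref{partial}(2),
$X=\sum_i[Y_i,Z_i]$ with $Y_i$, $Z_i$ of degrees in $E\setminus\ell$.
This proves uniqueness. By~(\ref{adm}) and Lemma~\ref{partial}(1),
\[ [K^E,X^E]=\Bigl(\sum_i[KY_i,Z_i]+[Y_i,KZ_i]\Bigr)^E. \]
So there is a unique $KX\in R_\lambda$ with $(KX)^E=[K^E,X^E]$. The
admissible operator $(KX)^\ell-[K,X^\ell]$ vanishes by (1). Hence
(\ref{adm}) now holds for every plane $F\supset\ell$ and every $Y$ of
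degree in $F$. If the degrees of $Y$, $Z$ span such a plane, then
\[ (K[Y,Z])^F=[K^F,[Y^F,Z^F]]=([KY,Z]+[Y,KZ])^F, \]
and Lemma~\ref{partial}(3) gives the derivation rule. If they span a
plane not containing $\ell$, the rule holds by admissibility.

(3) We may assume that $X'=[Y,Z]$, with $Y$, $Z$ of degrees $\mu$,
$\mu'\in E\setminus\ell$. The degrees $\lambda+\mu$ and $\mu'$ are not
proportional, because they lie outside $\ell$ and their sum is a non-zero
element of $\ell$. The same holds for $\mu$ and $\lambda+\mu'$. So
$X''=[[X,Y],Z]+[Y,[X,Z]]$ is defined, and $[X^E,(X')^E]=(X'')^E$ by
Lemma~\ref{partial}(1). Now apply (1). Uniqueness follows from
Lemma~\ref{partial}(3). \EPf

\medskip

Put $L=\ZZ\oplus R$, with $\ZZ$ in degree zero. We complete the
definition of the bracket by setting $[D,X]=-[X,D]=DX$ for $D\in\ZZ$. For
$X$, $X'$ with degrees on the same line $\ell$, we let $[X,X']$ be the
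element of $\ZZ$ or $R$ which acts on $R^\ell$ as $[X^\ell,(X')^\ell]$.

\begin{prop}\label{lie}
$L$ is a Lie algebra. For every plane $F$, the subalgebra
$L_F=\ZZ\oplus\bigoplus_{\lambda\in F}R_\lambda$ acts faithfully on
$R^F$.
\end{prop}

\Pf The map $y\mapsto y^F$ from $L_F$ to $\operatorname{End}R^F$
preserves brackets, by Lemma~\ref{partial}(1) and the definitions. It
preserves degrees and is injective on each $R_\lambda$. If $D\in\ZZ$ and
$D^F=0$, then $(DY)^F=[D^F,Y^F]=0$ for $Y\in R\cap L_F$, so $D=0$. Thus
the map is injective, and the Jacobi identity holds in $L_F$. Three
homogeneous elements that lie in no $L_F$ have independent degrees, and
they are covered by Lemma~\ref{partial}(1). \EPf

\subsection{Minimal ideals}

The grading of $L$ is the weight decomposition for $c\subset\ZZ$. So all
ideals are graded, and every non-zero ideal meets some $R_\lambda$
non-trivially. The group $\C^\times$ acts on $R$ by
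$\kappa_s(ue^\lambda)=ue^{s\lambda}$, and on $\ZZ$ by conjugation. This
is an action by automorphisms of $L$, and $\kappa_s(x)=s^{-1}x$ for
$x\in c$.

\begin{lem}\label{finite-rank}
Let $\lambda=s\beta$ and $0\neq z\in P_\beta$, and put
$D=[ze^\lambda,(Jz)e^{-\lambda}]\in\ZZ$. Then $\ad D$ has finite rank on
$L$ and is not nilpotent. For $\alpha\neq\beta$, regarding the
restriction $D_{t\alpha}$ of $D$ to $R_{t\alpha}$ as an operator on
$P_\alpha$, we have
\begin{equation}\label{fourier}
\Gamma_z=\sum_{t\in\C^\times}\frac st\,D_{t\alpha}.
\end{equation}
\end{lem}

\Pf By Lemma~\ref{partial}(4), $D_\nu\neq0$ for only finitely many
$\nu\notin\C\beta$. If $\nu\in\C\beta$ and $D_\nu\neq0$, then
Lemma~\ref{partial}(2) shows that $\nu-\mu\in\Lambda$ for one of those
finitely many degrees $\mu$. This again leaves finitely many $\nu$. So
$D$ has finite support. The elements of $[D,\ZZ]$ are supported in the
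same set, and hence $\ad D$ has finite rank.

A root $\gamma=a\alpha+b\beta$ with $ab\neq0$ is proportional to
$t\alpha\pm s\beta$ exactly when $s/t=\pm b/a$. It contributes
$-T^\alpha(Jz,T^\gamma(z,u))$ to $D_{t\alpha}u$ in the first case, and
$T^\alpha(z,T^\gamma(Jz,u))$ in the second. This proves~(\ref{fourier}).
If $\alpha$ is linked to $\beta$, some $D_{t\alpha}$ has non-zero trace
by Lemma~\ref{gauss}(1). \EPf

\begin{prop}\label{ideals}
The minimal ideals of $L$ are finite-dimensional simple Lie algebras.
Their direct sum contains $R$, and $\C^\times$ permutes them
transitively.
\end{prop}

\Pf A non-zero ideal contains some $ze^\lambda\neq0$, and hence the
element $D$ of Lemma~\ref{finite-rank}. Let $L=L^0\oplus L^1$ be the
Fitting decomposition for $\ad D$, which is invertible on $L^1$. The
space $L^1$ is non-zero and finite-dimensional, and
$[L^0,L^1]\subset L^1$. So $L^1+[L^1,L^1]$ is a finite-dimensional ideal
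contained in the given one. Thus every non-zero ideal contains a minimal
ideal $\Ls$, and these are finite-dimensional. No such $\Ls$ is abelian,
for otherwise it would contain an element $D$ as above with
$(\ad D)^2=0$. The radical and the derived algebra of $\Ls$ are stable
under derivations, so $\Ls$ is semisimple. Its simple factors are stable
under derivations too, so $\Ls$ is simple.

It follows that $L$ is the direct sum of $\Ls$ and its centralizer. Let
$p_\Ls:L\to\Ls$ be the projection; it is a graded homomorphism. For
$X\in R_\lambda$, only finitely many $p_\Ls(X)$ are non-zero, since
$\dim R_\lambda<\infty$. The difference $X-\sum p_\Ls(X)$ lies in the
common centralizer of all minimal ideals. That centralizer is an ideal
containing no minimal ideal, so it is zero.

Let $I$ be the sum of the minimal ideals in one $\C^\times$-orbit, and
let $I'$ be the sum of the others. We obtain $\Lm$-stable decompositions
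$P_\alpha=I_\alpha\oplus I'_\alpha$, where
$I\cap R_\lambda=I_\alpha e^\lambda$ and
$I'\cap R_\lambda=I'_\alpha e^\lambda$ for $\lambda\in\C^\times\alpha$.
Suppose $I'_\beta\neq0$, and let $\alpha$ be linked to $\beta$. For
$z\in I'_\beta$ the element $D$ lies in $I'$, so $\Gamma_z$ kills
$I_\alpha$ by~(\ref{fourier}). Lemma~\ref{gauss}(2) gives $I_\alpha=0$,
and in particular $I'_\alpha\neq0$. By connectedness of $\A$, all
$I_\alpha$ vanish, which is absurd. Hence $I'=0$. \EPf

\section{The classification}\label{sec:classif}

We keep the assumptions of section~\ref{sec:algebra} until the proof of
Theorem~\ref{real}. Fix a minimal ideal $\Lh$ of $L$, and write
$p=p_\Lh$. The stabilizer of $\Lh$ in $\C^\times$ preserves the finite
set of degrees of $\Lh$, so it is the group $\boldsymbol\mu_m$ of $m$-th
roots of unity for some $m$. Grade $\Lh$ by
\[ \Lh_k=\{y\in\Lh:\kappa_sy=s^{-k}y\text{ for all }
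s\in\boldsymbol\mu_m\}. \]
We have $\Lh=\Lz\oplus\bigoplus_\alpha\Lh^\alpha$, where $\Lz=\Lh\cap\ZZ$
and $\Lh^\alpha$ is the sum of the $\Lh\cap R_\lambda$ with
$\lambda\in\C^\times\alpha$. Each summand inherits the grading by $\Z/m$.
For $x\in c$ we have $p(x)\in\Lz_1$. The operator $\ad p(x)$ kills $\Lz$,
kills $\Lh^\alpha$ if $\alpha(x)=0$, and maps $\Lh^\alpha_k$ bijectively
onto $\Lh^\alpha_{k+1}$ if $\alpha(x)\neq0$.

\medskip

\textit{Proof of Theorem~\ref{complex}.} For $u\in P_\alpha$ put
\[ \varphi(u)=\sum_{\lambda\in\C^\times\alpha}p(ue^\lambda). \]
This is a finite sum. Extend $\varphi$ linearly to $P$.

\begin{claim}
$\varphi$ maps $P_\alpha$ bijectively onto $\Lh_0^\alpha$, and
$[\varphi(u),\varphi(w)]=\varphi(T(u,w))$ for $u\in P_\alpha$,
$w\in P_\beta$, $\alpha\neq\beta$.
\end{claim}

Let $\varepsilon:R\to P$ be given by $ue^\lambda\mapsto u$, so that
$\varepsilon\kappa_s=\varepsilon$. By Proposition~\ref{ideals},
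$P_\alpha=\varepsilon(\Lh^\alpha)=\varepsilon(\Lh^\alpha_0)$. For
$y\in\Lh^\alpha_0$ we have
$\varphi(\varepsilon y)=\sum_{s\in\C^\times}p(\kappa_sy)=my$. This proves
bijectivity. The formula holds because each non-zero multiple of a third
root in the plane of $\alpha$, $\beta$ is uniquely a sum of multiples of
$\alpha$ and $\beta$.

\begin{claim}
For $X\in\Lg_\alpha$ there is a unique $D_X\in\ZZ$ which acts as $d_X$ on
all $R_\nu$ with $\nu\notin\C\alpha$. The formula
$\Phi(X)=\varphi(Xv)+p(D_X)$, $X\in\Lg_\alpha$, defines a homomorphism
$\Phi:\Lg\to\Lh_0$.
\end{claim}

Let $\alpha$, $\beta$, $\gamma$ be independent, let $Y\in\Lg_\beta$ and
$Z\in\Lg_\gamma$, and let $\delta$ be a third root in the plane of
$\beta$, $\gamma$. By Lemma~\ref{codazzi}(1), the $\delta$-component of
the Jacobi identity for $X$, $Y$, $Z$ reads
\[ d_XT^\delta(Yv,Zv)=T^\delta(d_X(Yv),Zv)+T^\delta(Yv,d_X(Zv)). \]
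So $d_X$ is admissible, and Lemma~\ref{extend}(2) yields $D_X$. By
uniqueness, $D_X$ is fixed by $\C^\times$, and $D_X=X$ for $X\in\Lm$.
Hence $\Phi$ is a well defined linear map into $\Lh_0$. By Claim~1,
\begin{equation}\label{action}
[\Phi(X),\varphi(w)]=\varphi(T(Xv,w)+d_Xw)\qquad
(w\in P_\delta,\ \delta\neq\alpha).
\end{equation}

Now take $X\in\Lg_\alpha$ and $Y\in\Lg_\beta$, where $\alpha=\beta$ is
allowed, and a plane $F$ containing both roots. Then
$\Lg_F=\sum_{\gamma\in F}\Lg_\gamma$ is a subalgebra, and
$\Lg/\Lg_F\cong\bigoplus_{\delta\notin F}P_\delta$. By~(\ref{bracket})
and~(\ref{action}), $\varphi$ carries the adjoint action of any
$Z\in\Lg_F$ on this quotient to $\ad\Phi(Z)$. Therefore
\[ y=[\Phi(X),\Phi(Y)]-\Phi([X,Y])\in\Lh\cap L_F \]
commutes with $\Lh_0^\delta$ for every $\delta\notin F$. It also commutes
with $p(x)$ for every $x\in c$ annihilated by $F$. Choosing such an $x$
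with $\delta(x)\neq0$, we see that $y$ commutes with all of $\Lh^\delta$.
As $y$ commutes with the other minimal ideals, $y^F=0$. So $y=0$ by
Proposition~\ref{lie}.

\begin{claim}
No non-zero subspace of $\Lz$ is stable under $\ad\Phi(\Lg)$.
\end{claim}

Let $y$ belong to a stable subspace, and let $X\in\Lg_\alpha$. The
$\Lh^\alpha$-component of $[\Phi(X),y]$ is $[\varphi(Xv),y]$, and it must
vanish. So $y$ commutes with every $\Lh_0^\alpha$ and with $p(v)$, hence
with every $\Lh^\alpha$. Then $y\in\ZZ$ acts trivially on $R$, and $y=0$.

\begin{claim}
There is a unique $\Lg$-equivariant linear map $\Psi:V\to\Lh_1$ which
extends $p|_c$. It is an isomorphism.
\end{claim}

Uniqueness is clear, since $c$ generates $V$. Consider the $\Lg$-module
$V\oplus\Lh_1$ and the map $\iota(x)=(x,p(x))$, $x\in c$. For
$X\in\Lg_\alpha$ we have $X\iota(x)=\alpha(x)X\iota(v)$. Put
\[ E_0=\iota(c)+\Lg\,\iota(c),\qquad
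E_\alpha=E_0+\Lg_\alpha\Lg_\alpha\,\iota(c),\qquad
E=\sum_\alpha E_\alpha. \]
Let $X$, $X'\in\Lg_\alpha$ and $Y\in\Lg_\beta$ with $\beta\neq\alpha$. In
an expression $X\iota(x)$ we may assume that $\beta(x)=0$, and then
$Y\iota(x)=0$. This gives $YX\iota(x)=[Y,X]\iota(x)\in E_0$, and
\[ YX'X\iota(x)=[Y,X']X\iota(x)+X'[Y,X]\iota(x)\in E_\alpha. \]
Hence $\Lg_\beta E_0\subset E_\beta$ and
$\Lg_\beta E_\alpha\subset E_\alpha+E_\beta$. By Corollary~\ref{nondeg},
$\Lg_\alpha$ lies in the span of the spaces $\Lg_\beta$ and
$[\Lg_\beta,\Lg_\gamma]$ with $\beta$, $\gamma\neq\alpha$. Applying this
to the left factor in $\Lg_\alpha\Lg_\alpha\iota(c)$, we obtain
\begin{equation}\label{omit}
E=\sum_{\beta\neq\alpha}E_\beta\qquad\text{for every root $\alpha$.}
\end{equation}
In particular $E$ is stable under every $\Lg_\alpha$. So $E$ is a
submodule, and it projects onto $V$.

The map $\psi(u)=[\varphi(u),p(v)]$ sends each $P_\alpha$ bijectively
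onto $\Lh_1^\alpha$. Define $q:V\oplus\Lh_1\to P$ by
$q(w,y)=w_P-\psi^{-1}(y')$, where $w_P$ is the component of $w$ in $P$
and $y'$ is the component of $y$ in $\bigoplus\Lh^\alpha$. We have
$q(E_0)=0$. Moreover $q(E_\beta)\subset P_\beta$, by
Lemma~\ref{codazzi}(2) and because $\Phi(\Lg_\beta)$ and $p(c)$ lie in
the subalgebra $\Lz\oplus\Lh^\beta$. Now~(\ref{omit}) gives $q(E)=0$. It
follows that $E\cap\Lh_1$ is a submodule contained in $\Lz$, which is
zero by Claim~3. Thus $E$ is the graph of an equivariant map $\Psi$.

Since $q(E)=0$, the kernel of $\Psi$ is a submodule orthogonal to $P$.
The submodule generated by $P=\Lg\cdot c$ is $\Lg\cdot V=V$, so the
kernel is zero. The image of $\Psi$ contains every
$\Lh_1^\alpha=\psi(P_\alpha)$. Its annihilator in $\Lh_{-1}$ for the
Killing form is therefore a submodule contained in $\Lz$, and it vanishes
by Claim~3. This proves Claim~4.

\medskip

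Identify $V$ with $\Lh_1$ by $\Psi$, so that $G$ acts through a subgroup
of the image of $H_0$. For $x\in c$, (\ref{tangent}) gives
\[ [\Lh_0,p(x)]=\bigoplus_{\alpha(x)\neq0}\Lh_1^\alpha=\Lg\cdot x. \]
So the closed orbit $Gx$ has the same dimension as the irreducible
variety $H_0x$, and $Gx=H_0x$. Thus each closed $G$-orbit is an
$H_0$-orbit. Conversely, a closed $H_0$-orbit contains a closed
$G$-orbit, and hence is equal to it. \EPf

\medskip

Two more lemmas are needed for Theorem~\ref{real}.

\begin{lem}\label{descent}
Given a real form $(\sigma,\ts)$ of $\tau$, one can choose $\Lh$ and a
conjugation of $\Lh$ which preserves each $\Lh_k$ and corresponds to
$\ts$ under $\Psi$.
\end{lem}

\Pf By Lemma~\ref{real-regular} we may take $v\in\Vr$, and then
$\ts c=c$. Put $\bar\lambda(x)=\overline{\lambda(\ts x)}$. The roots, the
spaces $P_\alpha$ and the maps $T^\gamma$ are determined by $\Lg$ and
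$v$, without reference to the Hermitian product. Hence
$ue^\lambda\mapsto(\ts u)e^{\bar\lambda}$ extends to a conjugation
$\hat\sigma$ of $L$. It restricts to $\ts$ on $c$ and satisfies
$\hat\sigma\kappa_s=\kappa_{\bar s}\hat\sigma$.

By Proposition~\ref{ideals}, $\hat\sigma\Lh=\kappa_s\Lh$ for some $s$.
From $\hat\sigma^2=1$ we get $s\bar s\in\boldsymbol\mu_m$, so $|s|=1$.
Write $s=t/\bar t$. Then $\kappa_t\Lh$ is $\hat\sigma$-stable, and we
take it as our $\Lh$. The relation between $\hat\sigma$ and $\kappa$
shows that $\hat\sigma\Lh_k=\Lh_k$. Since $\hat\sigma$ commutes with $p$,
we have $\hat\sigma\Phi=\Phi\sigma$. The uniqueness in Claim~4 gives
$\hat\sigma\Psi=\Psi\ts$. \EPf

\begin{lem}\label{period}
If $\tau$ is orthogonalizable, then $m\leq2$.
\end{lem}

\Pf The irreducible group $W$ preserves a non-zero quadratic form on $c$,
so it is a real reflection group. By Proposition~\ref{split}, there is a
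real form $\mathfrak a$ of $c^*$ that meets every $\C^\times\alpha$. Let
$\lambda\in\Lambda\cap\mathfrak a$. If
$\mu\in\Lambda\setminus\C\lambda$ and $\lambda\pm\mu\in\Lambda$, then
$\mu\in\mathfrak a$. Hence $R_\lambda$ commutes with $R_\mu$ for every
$\mu\notin\mathfrak a$ not proportional to $\lambda$. It also shows that
the non-zero terms in Lemma~\ref{partial}(2) involve only degrees in
$\mathfrak a$. So $R_\lambda$ commutes with $R_\mu$ for all
$\mu\notin\mathfrak a$.

Replacing $\Lh$ by a suitable $\kappa_s\Lh$ does not change $m$, and we
may assume that $\Lh$ has a non-zero degree in $\mathfrak a$. The spaces
$\Lh\cap R_\lambda$ with $\lambda\in\mathfrak a$ then generate a
subalgebra which is a non-zero ideal of $\Lh$. So all degrees of $\Lh$
lie in $\mathfrak a$, and $\boldsymbol\mu_m\subset\R$. \EPf

\medskip

\textit{Proof of Theorem~\ref{real}.} Apply Proposition~\ref{split} to
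the complexification $\tau$ of $\rho$, with $c$ chosen $\ts$-stable. Then
$\ts$ permutes the $V_i$, and we can take $V_\infty$ to be $\ts$-stable.
By~(\ref{component}) and Lemma~\ref{sums}, it is enough to treat
separately the real points of the following summands.

(a) The space $V^G$ is the $\theta$-representation of an abelian Lie
algebra placed in degree one, of period two.

(b) The only closed orbit in $V_\infty$ is $\{0\}$. The same is true for
$GL^+(d,\R)$ acting on $\R^d$, which is a $\theta$-representation of
period three of $\mathfrak{sl}(d+1,\R)$.

(c) For a $\ts$-stable $V_i$ of rank at least three, use
Theorem~\ref{complex}, Lemma~\ref{descent} and~(\ref{component}).

(d) Suppose $\ts$ interchanges $V_i$ and $V_j$, of rank at least three.
Let $\Lh$ be given by Theorem~\ref{complex} for $V_i$. Its conjugate
$\bar\Lh$ serves for $V_j$. So $\Lh\oplus\bar\Lh$ serves for
$V_i\oplus V_j$, and $\Lh$, regarded as a real Lie algebra, serves for
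the real points.

(e) The sum of the $V_i$ of rank at most two is $\ts$-stable, polar and,
by hypothesis, orthogonalizable. Its non-degenerate invariant symmetric
forms make up a non-empty Zariski-open subset of a vector space defined
over $\R$, so one of them is real. Now~\cite[Thm.~1]{GG1}, quoted in the
introduction, gives a real $\theta$-representation of period two with the
same closed orbits.

Finally, suppose that $\rho$ is orthogonal, with invariant form $B$.
Invariant polynomials are determined by their restrictions to $c$, so
they do not depend on the component in $V_\infty$. Hence $V_\infty$ lies
in the radical of $B$, and it is zero. For $x\in c_i$ and $y\in c_j$ with
$i\neq j$, the invariant $B$ is constant on the orbit $Gx\times Gy$. So
$B(gx-x,y)=0$ for all $g$, and it follows that $B(V_i,V_j)=0$. Also
$B(V^G,V_i)=0$. Thus every $V_i$ is orthogonalizable. By
Lemma~\ref{period}, all the periods that occur divide two. \EPf

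\medskip

Over $\C$, Proposition~\ref{split}, Theorem~\ref{complex} and the
arguments in (a) and (b) show in the same way that a polar representation
whose Weyl group has no factor of rank one or two has the same closed
orbits as a complex $\theta$-representation.

\section{Examples of rank one and two}\label{sec:examples}

The two examples below prove Theorem~\ref{sharp}. That polar
representations need not themselves be $\theta$-representations is well
known; see~\cite[Ex.~8.6]{BLLT} and the comments on Table~A
in~\cite{GG2}. Here we must also exclude every other group with the same
closed orbits.

In both examples the generic orbits are closed. Suppose that a
$\theta$-representation has the same closed orbits as the example, or as
one of its real forms. After complexifying, we get a
$\theta$-representation of $H_0$ on $\Lh_1=V$ which preserves the
invariants of $G$ and has orbits of the generic dimension. We derive a
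contradiction from the fact that the non-zero weights in $\Lh$ of a
Cartan subalgebra of $\Lh_0$ form a possibly non-reduced root system
$\Sigma$ (see~\cite[Ch.~X, \S5]{He}).

\begin{eg}\em
Let $\C^\times$ act on $\C^2$ with weights $1$ and $-3$. The invariants
are generated by $x^3y$, and the representation is elementary of rank
one. The identity component of the stabilizer of $x^3y$ is the given
torus, so this is the image of $H_0$. Then $\Sigma$ contains two roots
with ratio $-3$, which is impossible.
\end{eg}

\begin{eg}\em
Let $G=SL_3\times G_2$ act on $V=\operatorname{Hom}(\C^3,\C^7)$. This
representation is irreducible, so it falls within the scope of~\cite{L},
but we check polarity directly. Under $SL_3\subset G_2$ we have
$\C^7=\C\oplus\C^3\oplus\C^{3*}$, with dual bases $f_i$, $f_i^*$ of the
last two summands. Let $M=SO_3$, embedded diagonally in
$SL_3\times SL_3\subset G$. The fixed space $c=V^M$ consists of the maps
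\[ A:e_i\mapsto zf_i+wf_i^*\qquad(z,w\in\C). \]
As an $M$-module, $\Lg$ is a sum of irreducible modules of dimensions $3$
and $5$. So $\Lg\cdot c$ lies in the $19$-dimensional $M$-invariant
complement of $c$. By the Kempf--Ness criterion, the elements of $c$ are
semisimple.

The cross product $Ae_1\times Ae_2$ is a combination of $z^2f_3^*$ and
$w^2f_3$ with non-zero constant coefficients, and similarly for the other
pairs. Hence, for generic $A\in c$, the vectors $Ae_i$ generate $\C^7$
under the cross product. The stabilizer $G_A$ then injects into $SL_3$,
where it preserves the non-degenerate form $A^tA$. So $\dim G_A\leq3$ and
$\dim\Lg\cdot A=19$. Thus $V$ is polar with Cartan subspace $c$, and $Gc$
is dense. Being irreducible, $V$ is elementary of rank two by
Proposition~\ref{split}.

Consider the invariants $\det(A^tA)$ and $\omega(Ae_1,Ae_2,Ae_3)$, where
$\omega$ is the $3$-form of $G_2$. Let
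$\mathfrak n\subset\mathfrak{gl}(V)$ be the Lie algebra which kills both.
The $G$-module $\mathfrak{gl}(V)=\mathfrak{gl}_3\otimes\mathfrak{gl}_7$
is multiplicity free, of type $(1+8)\otimes(1+7+14+27)$, so
$\mathfrak n$ is a sum of some of these eight summands. If the operator
$A\mapsto QAN$ lies in $\mathfrak n$, then $\tr(A^tQAN)=0$ whenever
$A^tA=1$. If this holds for all $N\in\mathfrak{sl}_3$, then $Q$ is a
scalar. If it holds for $N=1$, then $Q\in\mathfrak{so}_7$, and the second
invariant forces $Q\in\Lg_2$. Therefore $\mathfrak n=\Lg$.

The image of $H_0$ is thus a reductive subgroup of $G$ of dimension at
least $19$. Proper connected reductive subgroups of $SL_3$ and $G_2$ have
dimension at most $4$ and $8$, so this image is $G$. Then $\Sigma$
contains root systems of types $A_2$ and $G_2$. They lie in the same
irreducible component, since some weight of $V$ is orthogonal to neither
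of them. That component has rank at least four and contains a subsystem
of type $G_2$, which is impossible.
\end{eg}

\end{document}
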